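\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\em}{\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\em}{\smallskip}
\newenvironment{eg}{\subsection{}\textbf{Example.}}{\smallskip}
\newenvironment{rem}{\subsection{}\textbf{Remark.}}{\smallskip}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand\fH{\mathfrak H}
\newcommand\bbC{\mathbb C}
\newcommand\bbM{\mathbb M}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\clos{\textup{\textsc{clos}}\,}
\newcommand\nul{\textup{\textsc{nul}}\,}
\newcommand\diag{\textup{\textsc{diag}}}
\newcommand\tr{\textup{\textsc{tr}}}
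\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title{On the set of products of three hermitian matrices and its closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the set $\fH_3$ of complex square matrices, invertible or not, which are products of three hermitian matrices. This is the one case left undecided by Carlson's theorem of 1965 on two factors and Radjavi's theorem of 1969 on four. For an invertible matrix which is not a multiple of a hermitian matrix, the answer is that the determinant is real and that at most one linear inequality in the phases holds. We also determine the closure of $\fH_3$.
\end{abstract}

\keywords{hermitian matrices, products, congruence, phases, majorisation, closures}
\subjclass[2020]{Primary: 15A23. Secondary: 15A21, 15A60, 15B57}

\maketitle

\section{Introduction}

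\subsection{}
Let $\bbM_n(\bbC)$ denote the algebra of $n\times n$ complex matrices. Given a class of matrices, the factorisation problem for that class asks, for each $k$, which matrices are products of $k$ of its members. The survey~\cite{Wu} covers many instances of it. The present paper deals with the class of hermitian matrices.

\subsection{Notation}
We write $\fH_k$ for the set of products of $k$ hermitian matrices, the size being clear from the context. Two matrices are \textbf{congruent}, in symbols $A\cong B$, if $B=S^*AS$ for an invertible $S$. The \textbf{numerical range} of $T$ is the compact convex set $W(T):=\{\langle Tx,x\rangle:\|x\|=1\}$. We put $\re T:=\frac12(T+T^*)$ and $\im T:=\frac1{2i}(T-T^*)$, and we denote by $T_V$ the compression of $T$ to a subspace $V$. Direct summands of size zero are permitted.

\subsection{}
The sets $\fH_k$ with $k\ne3$ have been known since the 1960s. The case of two factors goes back to Carlson~\cite{Carlson}; for the formulation below, see~\cite[Theorem~4.1.7]{HJ}.

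\begin{thm}\label{carlson} \emph{\textbf{[Carlson.]}}\ \
A matrix lies in $\fH_2$ if and only if it is similar to a real matrix, that is, if and only if its Jordan blocks at $\lambda$ and at $\bar\lambda$ have the same sizes for every $\lambda$. In that case the first of the two hermitian factors may be chosen invertible.
\end{thm}

Four or more factors were treated by Radjavi~\cite{Radjavi}, who also showed that three do not always suffice.

\begin{thm}\label{radjavi} \emph{\textbf{[Radjavi.]}}\ \
For $k\ge4$, a matrix lies in $\fH_k$ if and only if its determinant is real.
\end{thm}

This leaves the problem of describing $\fH_3$, which to our knowledge has remained open. The closest earlier result is Ballantine's solution of the corresponding problem for positive definite factors~\cite{Ballantine}. We quote it as restated by Cui, Li and Sze~\cite{CLS}, who extended it to positive semidefinite factors.

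\begin{thm}\label{ballantine} \emph{\textbf{[Ballantine.]}}\ \
A matrix $T$ with $\det T>0$ is a product of three positive definite matrices if and only if either $0$ is an interior point of $W(T)$, or $W(T)$ contains a positive number and the eigenvalues of $T$ have arguments in $(-\pi,\pi)$ whose sum is zero.
\end{thm}

Requiring the three factors to be hermitian \emph{unitaries} leads to a different problem, which is studied in~\cite{MRZ} and is not considered here.

\subsection{}
We shall determine $\fH_3$ completely. There are three cases.
\begin{itemize}
\item If $0$ is an interior point of $W(T)$, a real determinant is all that is needed (Theorem~\ref{interior}).
\item If $T$ is $e^{i\gamma}$ times a hermitian matrix, the answer depends on the inertia of that matrix and on the order of $e^{2i\gamma}$ (Theorem~\ref{hermitian}).
\item Every other matrix has \emph{phases} $\theta_1\ge\theta_2\ge\cdots$, which lie in an interval of length $\pi$, and the answer is a majorisation condition on them (Theorem~\ref{main}).
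\end{itemize}
For invertible $T$ the last condition is short. The sum of the phases must be $k\pi$ for an integer $k$, and if $2k=\ell n+j$ with $\ell\in\bbZ$ and $0\le j<n$, then we must have
\[
\theta_1+\cdots+\theta_j\ \ge\ j(\ell+1)\frac{\pi}{2},
\]
the inequality being strict in one explicitly described boundary situation (Corollary~\ref{invertible}). Theorem~\ref{closure} then identifies the closure of $\fH_3$.

Products of three positive definite matrices are governed by the spectra of the matrices congruent to $T$. These spectra are understood through the work of Horn and Steinberg~\cite{HS}, Ballantine~\cite{Ballantine}, and Furtado and Johnson~\cite{FJ1,FJ2}. Sections~\ref{secint} and~\ref{secdiss} consist mostly of versions of their results, with proofs. For $\fH_3$ one must instead study $HT$ for an \emph{indefinite} hermitian $H$, and one must follow its Jordan structure as well as its spectrum (see Example~\ref{example}). This is done in Section~\ref{secmain}.

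Two terms will be in constant use.

\begin{defn}
A matrix $A$ is \textbf{dissipative} if $\im A\ge0$. A vector $x\ne0$ is \textbf{neutral} for a matrix $T$ if $\langle Tx,x\rangle=0$.
\end{defn}

\section{Some general observations}

\subsection{}
The three propositions of this section convert membership in $\fH_3$ into a question about Jordan forms. By Theorem~\ref{carlson}, only the Jordan blocks at non-zero eigenvalues matter for membership in $\fH_2$.

\begin{prop}\label{basic}
The set $\fH_3$ is invariant under congruence. Moreover, $T\in\fH_3$ if and only if $HT\in\fH_2$ for some invertible hermitian $H$.
\end{prop}

\begin{pf}
We have $S^*H_1H_2H_3S=(S^*H_1S)(S^{-1}H_2(S^{-1})^*)(S^*H_3S)$. If $T=H_1H_2H_3$, then Theorem~\ref{carlson}, applied to $H_1H_2$, lets us assume that $H_1$ is invertible, and we take $H=H_1^{-1}$. The converse is clear.
\end{pf}

\begin{prop}\label{blocks}
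A block upper triangular matrix whose diagonal blocks lie in $\fH_3$ lies in $\fH_3$.
\end{prop}

\begin{pf}
Call the matrix $T$ and its diagonal blocks $T_j$. Choose invertible hermitian $H_j$ with $H_jT_j\in\fH_2$. After multiplying the $H_j$ by positive scalars, we may assume that no two of the $H_jT_j$ share a non-zero eigenvalue. Let $H=\oplus_jH_j$. The Jordan blocks of $HT$ at a non-zero eigenvalue are then those of the unique $H_jT_j$ having that eigenvalue. Thus $HT\in\fH_2$.
\end{pf}

\begin{prop}\label{kernel}
Let $T_0$ be invertible and $d\ge0$. Then $T_0\oplus0_d\in\fH_3$ if and only if there is a hermitian $G$ with $\nul G\le d$ and $T_0^{-1}G\in\fH_2$. In particular, $\diag(\delta,0)\in\fH_3$ for every $\delta\in\bbC$.
\end{prop}

\begin{pf}
If $H$ has upper left corner $H_0$, then $H(T_0\oplus0_d)$ and $H_0T_0$ have the same Jordan blocks at non-zero eigenvalues. A hermitian $H_0$ is such a corner of an invertible hermitian $H$ exactly when $\nul H_0\le d$. Indeed, an invertible $H$ maps $\ker H_0$ injectively into $\bbC^d$. Conversely, one can pair the vectors of an orthonormal basis of $\ker H_0$ with new coordinates by means of $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, and use the identity on the remaining new coordinates.

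Finally, put $G=T_0H_0T_0^*$. Then $\nul G=\nul H_0$, and $T_0^{-1}G=(T_0H_0)^*$ is similar to $(H_0T_0)^*$.
\end{pf}

\subsection{}\label{split}
Congruence amounts to a change of basis for the form $\langle Tx,y\rangle$. If $T_V$ is invertible, then $V':=(TV)^\perp$ is a complement of $V$, and a basis adapted to $V$ and $V'$ gives
\[
T\cong\begin{bmatrix}T_V&*\\0&T_{V'}\end{bmatrix}.
\]

If $A$ is dissipative and $\langle Ax,x\rangle$ is real, then $(\im A)x=0$, so that $Ax=A^*x$. In particular $\ker A=\ker A^*$. Now $0$ fails to be an interior point of $W(T)$ precisely when $e^{-i\gamma}T$ is dissipative for some real $\gamma$. We record two consequences.
\begin{enumerate}
\item[(i)] If $0$ is not an interior point of $W(T)$, then $T\cong e^{i\gamma}A\oplus0_d$, where $A$ is invertible and dissipative.
\item[(ii)] If $T$ has a neutral vector $z$ such that $Tz\ne\zeta T^*z$ whenever $|\zeta|=1$, then $0$ is an interior point of $W(T)$.
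\end{enumerate}

\section{Matrices with zero in the interior of the numerical range}\label{secint}

\subsection{}
Here the determinant turns out to be the only obstruction. When $\det T>0$ this is contained in Theorem~\ref{ballantine}, and when $\ker T\ne\ker T^*$ it is contained in~\cite[Theorem~2.1]{CLS}. Throughout the section, $t(x,y):=\langle Tx,y\rangle$.

\begin{lem}\label{neutral}
Let $n\ge3$, and let $T\in\bbM_n(\bbC)$ be invertible with $0$ in the interior of $W(T)$. Then there is a neutral vector $z$ for which $Tz$ and $T^*z$ are linearly independent.
\end{lem}

\begin{pf}
Suppose not. Fix a neutral $z$ and write $T^*z=\zeta Tz$, so that $t(y,z)=\bar\zeta\,\overline{t(z,y)}$ for all $y$. Let $t(z,y)\ne0$, and put $z'=y+sz$ and $w=s\,t(z,y)$. Then
\begin{equation}\label{eqneutral}
t(z',z')=t(y,y)+w+\bar\zeta\bar w .
\end{equation}
If $z'$ is neutral, then $T^*z'=\zeta'Tz'$ for some $\zeta'$. Since $0\ne t(z,z')=\overline{\zeta'}\,\overline{t(z',z)}=\overline{\zeta'}\zeta\,t(z,z')$, we must have $\zeta'=1/\bar\zeta$.

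Assume that $|\zeta|\ne1$. Then \eqref{eqneutral} vanishes for a suitable $s$, whatever $y$ is. Hence $E:=\ker(T^*-\zeta'T)$ satisfies $E+\bbC z=\bbC^n$. For $e,f\in E$ we have $t(e,f)=|\zeta'|^2t(e,f)$, so $TE\subseteq E^\perp$. Thus $n-1\le\dim E\le n/2$, which is impossible.

Assume that $|\zeta|=1$. After multiplying $T$ by a scalar we have $\zeta=1$, that is, $Kz=0$ for $K:=\im T$. As $K$ is indefinite, the vectors $y$ with $\langle Ky,y\rangle=0$ and $Ky\ne0$ span $\bbC^n$. Choose one with $t(z,y)\ne0$. Since $t(y,y)$ is real, \eqref{eqneutral} vanishes for a suitable $s$. Then $\zeta'=1$ gives $Ky=Kz'=0$, a contradiction.
\end{pf}

\begin{lem}\label{ones}
If $T$ is invertible and $0$ is an interior point of $W(T)$, then $T$ is congruent to an upper triangular matrix with diagonal $(1,\dots,1,\delta)$ for some $\delta\in\bbC$.
\end{lem}

\begin{pf}
Necessarily $n\ge2$. For $n=2$, apply~\ref{split} to the span of a vector $x$ with $t(x,x)=1$.

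Let $n\ge3$, and take $z$ from Lemma~\ref{neutral}. There is $x$ with $t(x,z)=0$ and $t(z,x)=1$. Adding a multiple of $z$, we also arrange that $t(x,x)=0$. For $s>0$ put $x_s=x+sz$ and $V=\{Tx_s\}^\perp$. Then $t(x_s,x_s)=s$ and $z\in V$. The relation $T_Vz=\zeta T_V^*z$ means that
\[
Tz-\zeta T^*z\in\bbC\,(Tz+s^{-1}Tx).
\]
The lines spanned by the vectors $Tz-\zeta T^*z$, $|\zeta|=1$, form a compact set which does not contain $\bbC\,Tz$. So for large $s$ the relation holds for no such $\zeta$, and $0$ is an interior point of $W(T_V)$ by~\ref{split}(ii). Since $T\cong\left[\begin{smallmatrix}1&*\\0&T_V\end{smallmatrix}\right]$, induction finishes the proof.
\end{pf}

\begin{thm}\label{interior}
Suppose that $0$ is an interior point of $W(T)$. Then $T\in\fH_3$ if and only if $\det T$ is real.
\end{thm}

\begin{pf}
Only sufficiency needs proof. Suppose first that $\ker T=\ker T^*$. Then $T$ is unitarily equivalent to $T_0\oplus0_d$, where Lemma~\ref{ones} applies to $T_0$. If $d=0$, the entry $\delta$ is real. If $d\ge1$, we group $\delta$ with one of the zeros and use Proposition~\ref{kernel}. In both cases Proposition~\ref{blocks} gives $T\in\fH_3$.

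Next we show, by induction on the size, that every $T$ with $\ker T\ne\ker T^*$ lies in $\fH_3$. Take $z$ with $T^*z=0\ne Tz$. Choose $x$ with $t(z,x)\ne0$ and, if $T$ has rank at least two, with $Tx\notin\bbC\,Tz$. Adding a multiple of $z$ to $x$ preserves these properties and achieves $t(x,x)=1$. Thus $T\cong\left[\begin{smallmatrix}1&*\\0&T_V\end{smallmatrix}\right]$, where $V=\{Tx\}^\perp$ contains $z$. If $T$ has rank one, then $T_V=0$. Otherwise $T_V^*z=0\ne T_Vz$, and the induction hypothesis applies to $T_V$. Proposition~\ref{blocks} again gives $T\in\fH_3$.
\end{pf}

\section{Dissipative matrices and their phases}\label{secdiss}

\subsection{}
By~\ref{split}(i), the remaining matrices are built from invertible dissipative ones. In this section $A$ is an invertible dissipative $r\times r$ matrix, $a(x,y):=\langle Ax,y\rangle$, and $L:=\ker(\im A)$. Note that $a(x,y)=\overline{a(y,x)}$ whenever $x\in L$, and that $L$ contains all neutral vectors. We set
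\[
J:=\begin{bmatrix}1&0\\0&-1\end{bmatrix}\cong\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad N:=\begin{bmatrix}0&1\\1&i\end{bmatrix}.
\]
The following canonical form is found in~\cite{FJ2}; see also~\cite[Section~2]{QWMC}.

\begin{prop}\label{canonical}
There are unique integers $p,q,m\ge0$, and numbers $\alpha_1,\dots,\alpha_t\in(0,\pi)$ unique up to order, such that
\[
A\cong I_p\oplus(-I_q)\oplus N^{(m)}\oplus\diag(e^{i\alpha_1},\dots,e^{i\alpha_t}),
\]
where $N^{(m)}$ is the direct sum of $m$ copies of $N$.
\end{prop}

\begin{pf}
Uniqueness holds because $(p,q,m)$ is the inertia of the hermitian form $a|_L$, while the $e^{2i\alpha_j}$ are the eigenvalues of $(A^*)^{-1}A$ other than $1$.

A subspace of $L$ on which $a$ is non-degenerate splits off as a direct summand. For existence we may therefore assume that $a|_L=0$. Write $(AL)^\perp=L\oplus V$. Choose a complement $M$ of $(AL)^\perp$ which is orthogonal to $V$ for the form of $\im A$, a basis of $M$ which is orthonormal for that form, and the $a$-dual basis of $L$. Relative to $L,M,V$ the matrix of $a$ is
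\[
\begin{bmatrix}0&I&0\\I&C+iI&X\\0&X^*&D\end{bmatrix},\qquad C=C^*,\quad\im D>0 .
\]
Adding elements of $L$ to the basis vectors of $V$ and $M$ makes $X=0$ and $C=0$. Lastly, $\re D$ and $\im D$ can be diagonalised by a single congruence.
\end{pf}

\begin{defn}
We call $(p,q,m)$ the \textbf{type} of $A$. The vector $\theta(A)\in[0,\pi]^r$ of \textbf{phases} of $A$ lists, in decreasing order, the $\alpha_j$ together with $p+m$ entries $0$ and $q+m$ entries $\pi$. A \textbf{reduction} of $A$ is a matrix $A'$ such that $A$ is congruent to the direct sum of $A'$ and some copies (possibly none) of $J$ and of $N$.
\end{defn}

Each summand $J$ or $N$ accounts for one phase $0$ and one phase $\pi$.

\subsection{}\label{reduce}
Let $x$ be neutral, and put $x^{[\perp]}:=\{y:a(y,x)=0\}$. The form $a$ descends to $x^{[\perp]}/\bbC x$; let $A'$ be its matrix there. Then
\[
A\cong J\oplus A'\ \text{ if }a(L,x)\ne0,\qquad A\cong N\oplus A'\ \text{ if }a(L,x)=0 .
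\]
Indeed, in the first case $x$ lies in a plane contained in $L$ on which $a$ is non-degenerate and indefinite, and this plane splits off. In the second case $x$ is a combination of the first basis vectors of the summands $N$. Since $N^{(m)}=I_m\otimes N$ is preserved by congruence with $U\otimes I_2$ for unitary $U$, we may assume that $x$ lies in one summand. In either case $x^{[\perp]}$ is spanned by $x$ and the other summands.

\subsection{}
We recall some facts about majorisation~\cite{MOA}. For $v\in\bbR^r$ and $c\in\bbR$, let
\[
D_c(v):=\sum_{j=1}^r|v_j-c| .
\]
One writes $v\prec w$ if, for each $j$, the sum of the $j$ largest entries of $v$ is at most the corresponding sum for $w$, with equality for $j=r$. Equivalently, $v$ and $w$ have the same sum and $D_c(v)\le D_c(w)$ for all $c$. Equivalently again, $v$ arises from $w$ by finitely many \textbf{transfers}, where a transfer replaces two entries $\alpha,\beta$ by $u,\ \alpha+\beta-u$ for some $u$ between $\alpha$ and $\beta$, endpoints included.

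\begin{lem}\label{phases}
\begin{enumerate}
\item[(a)] The sum $\Theta(A)$ of the phases of $A$ equals the sum of the arguments, taken in $[0,\pi]$, of its eigenvalues.
\item[(b)] The map $\theta$ is continuous on the set of invertible dissipative matrices.
\item[(c)] If $A$ is block upper triangular with diagonal blocks $A_1,\dots,A_s$, then $(\theta(A_1),\dots,\theta(A_s))\prec\theta(A)$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) The second sum is a continuous argument of $\det A$. It is therefore constant on congruence classes, which are connected. For the canonical form the assertion is immediate, the eigenvalues of $N$ being $e^{i\pi/6}$ and $e^{5i\pi/6}$.

(b) Let $A_k\to A$, and let $\varphi$ be a limit point of $(\theta(A_k))_k$. The numbers $e^{2i\varphi_j}$ are the eigenvalues of $(A^*)^{-1}A$, so $\varphi$ and $\theta(A)$ have the same entries in $(0,\pi)$. By (a) they have the same sum. Hence they are equal.

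(c) By (b) we may replace $A$ by $A+i\varepsilon I$, so that $K:=\im A>0$. After diagonalising each $A_j$ by a congruence, we may assume that $A$ is triangular with diagonal $(e^{i\varphi_j})_j$. The cotangents of the phases of $A$ are the eigenvalues of $K^{-1/2}(\re A)K^{-1/2}$. By Cauchy's interlacing theorem, the $j$th largest phase of a principal submatrix is thus at most the $j$th largest phase of $A$. By (a), the phases of the principal submatrix indexed by a set $S$ add up to $\sum_{j\in S}\varphi_j$. Hence $\varphi\prec\theta(A)$.
\end{pf}

\begin{defn}\label{admissible}
Let $A$ have type $(p,q,m)$. A vector $v\in[0,\pi]^r$ is \textbf{admissible} for $A$ if
\begin{enumerate}
\item[(i)] $v\prec\theta(A)$;
\item[(ii)] $v$ has at most $p$ entries equal to $0$ and at most $q$ entries equal to $\pi$; and
\item[(iii)] either $m=0$, or $D_c(v)<D_c(\theta(A))$ for all $c\in(0,\pi)$.
\end{enumerate}
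\end{defn}

When $m=0$ only condition (i) has any content. A vector majorised by an admissible vector is admissible.

The next proposition is a form of the results of Horn and Steinberg~\cite{HS} and of Furtado and Johnson~\cite{FJ1,FJ2}. We say that $A$ \textbf{attains} $v\in[0,\pi]^r$ if it is congruent to an upper triangular matrix with diagonal $(e^{iv_1},\dots,e^{iv_r})$.

\begin{prop}\label{triangular}
\begin{enumerate}
\item[(a)] Every vector attained by $A$ is admissible for $A$.
\item[(b)] If $A$ is not hermitian, then $A$ attains every admissible vector.
\end{enumerate}
\end{prop}

\begin{pf}
(a) Let $A$ be triangular with diagonal $(e^{iv_j})_j$. Condition (i) is Lemma~\ref{phases}(c). The basis vectors with $v_j=0$ lie in $L$. The corresponding principal submatrix is hermitian and triangular, hence the identity, so there are at most $p$ of them. The entries $\pi$ are counted in the same way.

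For (iii), suppose that $D_c(v)=D_c(\theta(A))$ with $0<c<\pi$. Then $\sum_j(v_j-c)_+=\sum_j(\theta_j(A)-c)_+=:F$. By~\ref{split} and Lemma~\ref{phases}(c),
\[
\Theta(A_V)-c\dim V\le F
\]
whenever $A_V$ is invertible. Equality holds for the span $V$ of the basis vectors with $v_j>c$. For this $V$ write $A\cong\left[\begin{smallmatrix}A_1&Y\\0&A_2\end{smallmatrix}\right]$, where $A_1=A_V$. On the graph of a map $\varepsilon Z$, $\varepsilon\in\bbR$, the form $a$ has matrix $A_1+\varepsilon YZ+\varepsilon^2Z^*A_2Z$. The sum of the phases of this matrix is a continuous argument of its determinant, and has a local maximum at $\varepsilon=0$. Differentiating, we find that $\im\tr(A_1^{-1}YZ)=0$ for all $Z$, whence $Y=0$.

Thus $A\cong A_1\oplus A_2$. The equality $\Theta(A_1)-c\dim V=F$ now forces the phases of $A_1$ to be at least $c$ and those of $A_2$ to be at most $c$. Neither matrix can have a summand $N$, so $m=0$.

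\smallskip
(b) We first describe some operations on attained vectors. Two adjacent entries $\alpha,\beta$ correspond to a $2\times2$ diagonal block $C$, and a congruence on these two coordinates preserves the block triangular form. If $\langle Cx,x\rangle=e^{iu}$ with $u\in[0,\pi]$, then $C$ attains $(u,\alpha+\beta-u)$, by~\ref{split} and Lemma~\ref{phases}(a). Taking $u=\beta$ shows that attained vectors may be permuted. The convexity of $W(C)$ shows that every transfer is allowed, provided that $\{\alpha,\beta\}\ne\{0,\pi\}$. Similarly, $\langle Nx,x\rangle$ takes every value in the open upper half-plane, so $N$ attains $(\varepsilon,\pi-\varepsilon)$ for $0<\varepsilon<\pi$.

Now let $v$ be admissible. By (ii) we can remove its entries $0$ and $\pi$, along with as many summands $1$ and $-1$ of $A$. This preserves the hypotheses, so we assume that $v\in(0,\pi)^r$.

The matrix $A$ attains the vector $\varphi$ obtained from $\theta(A)$ by replacing the pair $(0,\pi)$ of each summand $N$ by $(\varepsilon,\pi-\varepsilon)$. We claim that $v\prec\varphi$ for small $\varepsilon$. This is clear if $m=0$. If $m\ge1$, then (iii) and compactness give $D_c(v)\le D_c(\varphi)$ for $\min v\le c\le\max v$. For all other $c$ we have $D_c(v)=|\sum_j(\varphi_j-c)|\le D_c(\varphi)$.

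As $A$ is not hermitian, $\varphi$ has entries in $(0,\pi)$. From the smallest of these, transfer a small amount $\delta>0$ to each of the $p$ zero entries. The sum of the $j$ smallest entries becomes $j\delta$ for $j\le p$, and is unchanged for $j>p$. So the new vector still majorises $v$. Remove the entries $\pi$ in the symmetric way. We now have an attained vector in $(0,\pi)^r$ which majorises $v$, and further transfers lead to $v$.
\end{pf}

\section{Matrices with numerical range in a half-plane}\label{secmain}

\subsection{}
We keep the notation of Section~\ref{secdiss} and consider $T=e^{i\gamma}A\oplus0_d$. By Proposition~\ref{kernel}, $T\in\fH_3$ if and only if there is a hermitian $G$ such that
\begin{equation}\label{eqG}
\nul G\le d\qquad\text{and}\qquad e^{-i\gamma}B\in\fH_2,\quad\text{where }B:=A^{-1}G .
\end{equation}
A simultaneous congruence of $A$ and $G$ replaces $B$ by a similar matrix. The form $g(x,y):=\langle Gx,y\rangle=a(Bx,y)$ is hermitian. Our plan is to remove the neutral eigenvectors of $B$ one at a time, using the passage from $x$ to $x^{[\perp]}/\bbC x$ familiar from the theory of indefinite inner products. What remains can be triangularised. Neutrality always refers to $A$.

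\begin{lem}\label{pair}
Let $G$ be hermitian and $B=A^{-1}G$.
\begin{enumerate}
\item[(a)] Suppose that $Bx=\lambda x$ with $x$ neutral. Then $B$ induces on $x^{[\perp]}/\bbC x$ a map $B'=(A')^{-1}G'$, where $G'$ is hermitian and $\nul G'\le\nul G$. The eigenvalues of $B$, with multiplicity, are $\lambda$, $\bar\lambda$ and those of $B'$. For $\nu\notin\{\lambda,\bar\lambda\}$, the quotient map identifies the generalised eigenspaces of $B$ and $B'$ at $\nu$, and it preserves $a$.
\item[(b)] If moreover $\lambda$ is real, non-zero and semisimple, then $A\cong J\oplus A'$.
\item[(c)] Suppose that $B$ has no neutral eigenvector. Then every maximal chain of $B$-invariant subspaces has an adapted basis in which $A$ is upper triangular with a unimodular diagonal $(e^{i\varphi_j})_j$, and $G=\diag(g_1,\dots,g_r)$. In particular, the eigenvalues of $B$ are the numbers $g_je^{-i\varphi_j}$, and exactly $\nul G$ of them are zero.
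\end{enumerate}
\end{lem}

\begin{pf}
(a) Since $x\in L$, every $y$ satisfies
\[
a(By,x)=\overline{g(x,y)}=\bar\lambda\,\overline{a(x,y)}=\bar\lambda\,a(y,x).
\]
So $x^{[\perp]}$ is invariant, $B$ acts as $\bar\lambda$ on $\bbC^r/x^{[\perp]}$, and $x^{[\perp]}$ contains every generalised eigenspace except the one at $\bar\lambda$. Both $a$ and $B$ descend to $x^{[\perp]}/\bbC x$, and hence so does $g$. The nullity of a matrix does not increase on passing to an invariant subspace or to a quotient. All the assertions follow.

(b) By the above, the generalised eigenspace at $\lambda=\bar\lambda$ contains a vector $y$ with $a(y,x)\ne0$. This is an eigenvector, so $a(y,y)=\lambda^{-1}g(y,y)$ is real and $y\in L$. Now apply~\ref{reduce}.

(c) Let $M$ be invariant, and let $R:=\ker A_M=\ker A_M^*$. For $y\in R$ and $x\in M$ we have $a(By,x)=\overline{a(Bx,y)}=0$, so $R$ is invariant. Its non-zero vectors are neutral, so it contains no eigenvector, and $R=0$.

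Given the chain $0=M_0\subset\dots\subset M_r$, we can therefore choose $x_j\in M_j\setminus M_{j-1}$ with $a(M_{j-1},x_j)=0$. In this basis $A$ is upper triangular, and scaling makes its diagonal unimodular. For $k<j$ we have $g(x_k,x_j)=a(Bx_k,x_j)=0$. Being hermitian, $G$ is diagonal.
\end{pf}

The next lemma shows that a single zero summand can absorb any number of copies of $J$ and $N$.

\begin{lem}\label{absorb}
Let $A$ be a direct sum of copies of $J$ and $N$ and of at most one $1\times1$ matrix. Then $e^{i\gamma}A\oplus0_1\in\fH_3$ for every real $\gamma$.
\end{lem}

\begin{pf}
By \eqref{eqG} it suffices to find a hermitian $G$ with $\nul G\le1$ and $A^{-1}G$ nilpotent. If $r\le1$, take $G=0$. Otherwise we may write $A=\left[\begin{smallmatrix}0&1\\1&\delta\end{smallmatrix}\right]\oplus A'$ with $\delta\in\{0,i\}$. If $r=2$, take $G=\diag(0,1)$. If $r>2$, let $G'$ be a solution for $A'$, let $w$ span $\ker G'$, and put
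\[
G=0_1\oplus\begin{bmatrix}0&w^*\\w&G'\end{bmatrix}.
\]
The second summand is invertible, so $\nul G=1$. The first basis vector is a neutral eigenvector of $A^{-1}G$ with eigenvalue $0$, and the reduced pair is $(A',G')$. By Lemma~\ref{pair}(a), $A^{-1}G$ is nilpotent.
\end{pf}

We deal first with hermitian $A$.

\begin{thm}\label{hermitian}
Let $T\cong e^{i\gamma}(I_p\oplus-I_q)\oplus0_d$, and put $r=p+q$. Let $b\in\{1,2,\dots,\infty\}$ be the multiplicative order of $e^{2i\gamma}$. Set $\kappa=2$ if $b$ is finite and even, and $\kappa=1$ otherwise. Then $T\in\fH_3$ if and only if there is an integer $\ell\ge0$ such that
\begin{enumerate}
\item[(i)] $b\ell\le r$, with equality if $d=0$; and
\item[(ii)] $|p-q|\le\kappa\ell+\min(d,\,r-b\ell)$.
\end{enumerate}
When $b=\infty$, we understand that $\ell=0$ and $b\ell=0$.
\end{thm}

\begin{pf}
Let $A=I_p\oplus-I_q$, and suppose that \eqref{eqG} holds. Both $B$ and $e^{-i\gamma}B$ lie in $\fH_2$. The eigenvalues of $B$, with multiplicity, are therefore invariant under multiplication by $e^{2i\gamma}$. The non-zero ones form $\ell$ orbits of size $b$, and each orbit contains at most $\kappa$ real numbers. This gives (i).

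Apply Lemma~\ref{pair}(a) until no neutral eigenvector remains. The resulting $A'$ is hermitian with signature $p-q$. By Lemma~\ref{pair}(c), the eigenvalues of $B'$ are real, and at most $d$ of them are zero. They are among the eigenvalues of $B$, so the size of $A'$ is at most $\kappa\ell+\min(d,r-b\ell)$. This gives (ii).

Conversely, assume (i) and (ii). Let $\sigma_1$ be an element of $\{-\kappa\ell,-\kappa\ell+2,\dots,\kappa\ell\}$ nearest to $p-q$, and let $\sigma_0=p-q-\sigma_1$. Then $\sigma_1\equiv b\ell$ and $\sigma_0\equiv r-b\ell\pmod2$. We also have $|\sigma_0|\le\min(d,r-b\ell)$. If $|p-q|\ge\kappa\ell$, this is (ii). Otherwise $|\sigma_0|\le1$, and $|\sigma_0|=1$ makes $r-b\ell$ odd, so that $d\ge1$. Hence $A\cong A_1\oplus A_0$, where $A_1$ and $A_0$ have sizes $b\ell$ and $r-b\ell$ and signatures $\sigma_1$ and $\sigma_0$.

The matrix $A_0$ is congruent to a direct sum of copies of $J$ and of $|\sigma_0|\le d$ scalars, and it is absent if $d=0$. Thus $e^{i\gamma}A_0\oplus0_d\in\fH_3$ by Lemma~\ref{absorb}.

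For $A_1$, list each $b$th root of unity $\ell$ times. To each of the $\kappa\ell$ real terms $\rho$ associate a $1\times1$ pair $(A,G)=\pm(1,\rho)$, choosing the signs to add up to $\sigma_1$. To each pair of non-real terms $\zeta,\bar\zeta$ associate
\[
(A,G)=\left(\begin{bmatrix}0&1\\1&0\end{bmatrix},\begin{bmatrix}0&\bar\zeta\\\zeta&0\end{bmatrix}\right).
\]
Up to congruence, the direct sum of these is a pair $(A_1,G_1)$ for which $A_1^{-1}G_1$ is diagonal with the listed entries. Multiplying the list by $e^{-i\gamma}$ gives a list invariant under conjugation. So $e^{i\gamma}A_1\in\fH_3$ by Proposition~\ref{kernel}, and $T\in\fH_3$.
\end{pf}

The following theorem completes the description of $\fH_3$.

\begin{thm}\label{main}
Let $T\cong e^{i\gamma}A\oplus0_d$, where $A$ is invertible, dissipative and not hermitian. The following are equivalent.
\begin{enumerate}
\item[(a)] $T\in\fH_3$.
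\item[(b)] There are a reduction $\widehat A$ of $A$, equal to $A$ if $d=0$, and a vector $v$ admissible for $\widehat A$, with this property: after at most $d$ of the numbers $\gamma+v_j$ are discarded, the remaining ones lie in $\frac\pi2\bbZ$ and their sum lies in $\pi\bbZ$.
\end{enumerate}
\end{thm}

\begin{pf}
(a) implies (b).\ \ Choose $G$ as in \eqref{eqG}. Apply Lemma~\ref{pair}(a) for as long as there is a neutral eigenvector with eigenvalue $0$; there is none if $d=0$. This leaves the Jordan blocks at non-zero eigenvalues unchanged, so \eqref{eqG} persists. The resulting matrix is our $\widehat A$. To lighten the notation we call it $A$ again, with type $(p,q,m)$ and phases $\theta$. (It may now be hermitian; this does not affect the argument.)

Next apply Lemma~\ref{pair}(a) at non-zero eigenvalues $\lambda_1,\dots,\lambda_h$, until we reach a pair $(A',G')$ for which $B'$ has no neutral eigenvector. These steps create no neutral eigenvector at $0$. Let $A'$ have type $(p',q',m')$ and phases $\theta'$. Then $p'\le p$, $q'\le q$, and
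\[
D_c(\theta)=D_c(\theta')+h\pi\qquad(0\le c\le\pi).
\]
Let $\varphi'$ be the vector furnished by Lemma~\ref{pair}(c). It is admissible for $A'$ by Proposition~\ref{triangular}(a). Choose $\psi_k\in[0,\pi)$ with $\lambda_k\in e^{-i\psi_k}\bbR$, and put
\[
\varphi=(\varphi',\ \psi_1,\pi-\psi_1,\ \dots,\ \psi_h,\pi-\psi_h)\ \prec\ \theta .
\]
The entries of $\varphi$ label the eigenvalues $\mu_j$ of $e^{-i\gamma}B$ in such a way that
\[
\mu_j\in e^{-i(\gamma+\varphi_j)}\bbR .
\]
We discard the indices with $\mu_j=0$. There are at most $d$ of them, and they all belong to $\varphi'$. The other $\mu_j$ are symmetric under conjugation, so their product is real. Hence the sum of $\gamma+\varphi_j$ over the retained indices lies in $\pi\bbZ$. We shall obtain $v$ by averaging retained entries of $\varphi$. This preserves that sum and ensures that $v\prec\theta$.

\smallskip
\noindent\emph{Case 1: $\gamma\in\frac\pi2\bbZ$.}\ \ Conjugation carries the line with label $\alpha$ to the line with label $\pi-\alpha$. So the retained entries of $\varphi$ lying in $(0,\pi)$ are symmetric about $\frac\pi2$, and the same is then true of $\varphi'$. Replace these entries of $\varphi'$, and the last $2h$ entries of $\varphi$, by $\frac\pi2$. Call the result $v$. Its retained entries lie in $\{0,\frac\pi2,\pi\}$. Its entries $0$ and $\pi$ all come from $\varphi'$, so \ref{admissible}(ii) holds. For $0<c<\pi$,
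\[
D_c(v)\le D_c(\varphi')+h|\pi-2c|\le D_c(\theta')+h\pi=D_c(\theta).
\]
Equality forces $h=0$ and $m'=0$, and so $m=0$. Thus $v$ is admissible.

\smallskip
\noindent\emph{Case 2: $\gamma\notin\frac\pi2\bbZ$.}\ \ Let $\beta\in(0,\pi)$ be determined by $2\gamma+\beta\in\pi\bbZ$. Let $M$ be the sum of the generalised eigenspaces of $B'$ at its non-zero eigenvalues on the line $e^{-i\beta}\bbR$. We may assume that the chain used to obtain $\varphi'$ passes through $M$.

Match the non-real $\mu_j$ in conjugate pairs. The labels of such a pair satisfy $2\gamma+\varphi_j+\varphi_k\in\pi\bbZ$, while the label of a non-zero real $\mu_j$ satisfies $\gamma+\varphi_j\in\pi\bbZ$. Obtain $v$ by replacing the two labels of each pair by their average. Every retained $\gamma+v_j$ then lies in $\frac\pi2\bbZ$. In particular no retained entry is $0$ or $\pi$. As the discarded entries come from $\varphi'$, condition \ref{admissible}(ii) holds.

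It remains to verify \ref{admissible}(iii). Suppose that $D_c(v)=D_c(\theta)$ for some $c\in(0,\pi)$; we must show that $m=0$. There is equality throughout in
\[
D_c(v)\le D_c(\varphi)=D_c(\varphi')+\sum_{k=1}^h\max\bigl(|\pi-2\psi_k|,|\pi-2c|\bigr)\le D_c(\theta')+h\pi .
\]
Hence $D_c(\varphi')=D_c(\theta')$, which gives $m'=0$. Moreover every $\psi_k$ is $0$, so every $\lambda_k$ is real. If $h=0$, we are done.

Let $h\ge1$. Then both $0$ and $\pi$ occur as labels of non-real $\mu_j$, and each is matched with a label $\beta$. Averaging two entries lowers $D_c$ when $c$ lies strictly between them. So $c\notin(0,\beta)$ and $c\notin(\beta,\pi)$; that is, $c=\beta$. The first $\dim M$ entries of $\varphi'$ equal $\beta$. Lemma~\ref{phases}(c), applied to the block $A'_M$ followed by blocks of size one, gives
\[
D_\beta(\theta(A'_M))+D_\beta(\varphi')\le D_\beta(\theta')=D_\beta(\varphi').
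\]
All phases of $A'_M$ therefore equal $\beta$. Thus $e^{-i\beta}A'_M$ is hermitian as well as triangular, and so it is diagonal. Since $G'$ is diagonal, so is $B'|_M$.

The $\lambda_k$ are real, so by Lemma~\ref{pair}(a) the non-zero eigenvalues of $B$ on $e^{-i\beta}\bbR$ are semisimple. In other words, the non-zero eigenvalues of $e^{-i\gamma}B$ on $e^{i\gamma}\bbR$ are semisimple. Because $e^{-i\gamma}B\in\fH_2$, the same holds on the conjugate line $e^{-i\gamma}\bbR$. This says that the non-zero real eigenvalues of $B$ are semisimple, a property which passes to invariant subspaces and quotients. By Lemma~\ref{pair}(b), each of the $h$ steps removed a summand $J$. Hence $m=m'=0$.

\medskip
(b) implies (a).\ \ We first arrange that $\widehat A$ attains $v$, in any prescribed order. If $\widehat A$ is not hermitian, this is Proposition~\ref{triangular}(b). If $\widehat A$ is hermitian and $v$ has no entry in $(0,\pi)$, then $v$ is a rearrangement of $\theta(\widehat A)$, and the claim is clear.

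Suppose then that $\widehat A\cong I_{\hat p}\oplus-I_{\hat q}$ and that $v$ has an entry in $(0,\pi)$. As the sum of $v$ is $\hat q\pi$, it has fewer than $\hat p$ entries $0$ and fewer than $\hat q$ entries $\pi$. For $0<c<\pi$, the function $|x-c|$ lies strictly below its chord over $[0,\pi]$ at interior points, so $D_c(v)<D_c(\theta(\widehat A))$. Therefore $v$ is admissible for $I_{\hat p-1}\oplus-I_{\hat q-1}\oplus N$. Since $A$ is not hermitian, at least one $N$ was removed in passing to $\widehat A$. So this new matrix is also a reduction of $A$, and we use it in place of $\widehat A$.

Write $A\cong\widehat A\oplus E$, where $E$ is a direct sum of copies of $J$ and $N$. Triangularise $e^{i\gamma}\widehat A$ with the diagonal entries $e^{i(\gamma+v_j)}$ in the following order: the retained entries $\pm1$, then the retained entries $\pm i$, then the discarded entries. The condition on the sum says that the retained entries $\pm i$ are even in number. Now divide $e^{i\gamma}(\widehat A\oplus E)\oplus0_d$ into diagonal blocks.
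\begin{itemize}
\item Each retained entry $\pm1$ is a block, and lies in $\fH_3$.
\item The retained entries $\pm i$ are taken two at a time. Multiplying such a block by a suitable $\diag(\pm1,\pm1)$ gives a matrix with eigenvalues $i$ and $-i$, so the block lies in $\fH_3$.
\item Each discarded entry is a block. We adjoin $e^{i\gamma}E$ to the last of these; if nothing was discarded and $E$ is present, it forms a block by itself. This makes at most $d$ blocks, and we adjoin a zero summand to each. They lie in $\fH_3$ by Lemma~\ref{absorb}.
\item Any unused zero summands form a last block.
\end{itemize}
Zero summands can be moved to any position without disturbing the triangular form. So Proposition~\ref{blocks} gives $T\in\fH_3$.
\end{pf}

\begin{rem}\label{finite}
Condition (b) is a finite test. Let $s\ge1$, and write $2k=\ell s+j$ with $\ell\in\bbZ$ and $0\le j<s$. Denote by $u(s,k)$ the vector with $j$ entries $(\ell+1)\frac\pi2$ and $s-j$ entries $\ell\frac\pi2$. Every vector in $(\frac\pi2\bbZ)^s$ with sum $k\pi$ majorises $u(s,k)$, as one sees by repeatedly transferring $\frac\pi2$ from a largest entry to a smallest one. We may therefore assume in (b) that the retained numbers $\gamma+v_j$, if there are any, form a vector $u(s,k)$, and that the discarded entries are all equal. For each of the finitely many reductions, this leaves finitely many candidates for $v$.
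\end{rem}

For invertible matrices there is only one candidate, and the test becomes a single inequality.

\begin{cor}\label{invertible}
Let $T=e^{i\gamma}A\in\bbM_n(\bbC)$, where $A$ is invertible, dissipative, not hermitian, and of type $(p,q,m)$. Let $\theta_1\ge\dots\ge\theta_n$ be the \textbf{phases} of $T$, namely $\theta_i=\gamma+\theta_i(A)$. Then $T\in\fH_3$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] The determinant of $T$ is real; that is, $\theta_1+\dots+\theta_n=k\pi$ for some $k\in\bbZ$.
\item[(b)] Writing $2k=\ell n+j$ with $\ell\in\bbZ$ and $0\le j<n$, we have
\[
\theta_1+\dots+\theta_j\ \ge\ j(\ell+1)\frac\pi2,
\]
and the inequality is strict if $m\ge1$ and $q<j<n-p$.
\end{enumerate}
\end{cor}

\begin{pf}
We may assume (a). Put $x=(\ell+1)\frac\pi2-\gamma$ and $y=x-\frac\pi2$, and let $v$ have $j$ entries $x$ and $n-j$ entries $y$. By Theorem~\ref{main} and Remark~\ref{finite}, $T\in\fH_3$ if and only if $v$ is admissible for $A$.

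Write $\eta=\theta(A)$ and $\Delta=\eta_1+\dots+\eta_j-jx$, so that the inequality in (b) reads $\Delta\ge0$. The partial sums of $\eta$ are concave in the index, and those of $v$ are linear on $[0,j]$ and on $[j,n]$. Hence $v\prec\eta$ if and only if $\Delta\ge0$. This settles the case $m=0$.

Let $m\ge1$ and $\Delta\ge0$. As $\eta$ contains both $0$ and $\pi$,
\begin{equation}\label{eqstrict}
\Bigl|\sum_i(\eta_i-c)\Bigr|<D_c(\eta)\qquad(0<c<\pi).
\end{equation}
If $j=0$, then $v$ is constant with value in $(0,\pi)$, and \eqref{eqstrict} shows that it is admissible. So let $j\ge1$.

If $\Delta>0$, then $0<y<x<\pi$. For $c\in[y,x]$ we have
\[
D_c(\eta)\ge\sum_{i\le j}(\eta_i-c)+\sum_{i>j}(c-\eta_i)=D_c(v)+2\Delta,
\]
and \eqref{eqstrict} covers the other values of $c$. So $v$ is admissible.

If $\Delta=0$ and $j\le q$, then $x=\pi$ and $y=\frac\pi2$. Removing $j$ entries $\pi$ from both vectors brings us back to the case of a constant vector, so $v$ is admissible. The case $j\ge n-p$ is symmetric.

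Finally, let $\Delta=0$ and $q<j<n-p$. If $\eta_j=\pi$ then $x=\pi$, and if $\eta_{j+1}=0$ then $y=0$; either violates \ref{admissible}(ii). Otherwise $c:=\eta_j$ lies in $(0,\pi)$, and $D_c(\eta)=j(x-c)+(n-j)(c-y)\le D_c(v)$, which violates \ref{admissible}(iii).
\end{pf}

\begin{eg}\label{example}
The matrix $\diag(i,e^{i\pi/4},e^{i\pi/4},1)$ has determinant $-1$, and its numerical range meets both coordinate axes. Here $k=1$, $\ell=0$ and $j=2$, while $\theta_1+\theta_2=\frac{3\pi}4<\pi$. So this matrix requires four hermitian factors.

Strictness matters too. Let $0<\alpha<\frac\pi2$, and put
\[
T_1=e^{-i\alpha}J\oplus e^{i\alpha}I_2,\qquad T_2=e^{-i\alpha}N\oplus e^{i\alpha}I_2 .
\]
Both have phases $(\pi-\alpha,\alpha,\alpha,-\alpha)$, which give equality in Corollary~\ref{invertible}(b) with $j=2$. The types are $(1,1,0)$ and $(0,0,1)$, so $T_1\in\fH_3$ but $T_2\notin\fH_3$. The spectrum alone does not detect this. With $G=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\oplus I_2$, the matrix $T_2^{-1}G$ has a real characteristic polynomial, but it has one Jordan block at $e^{i\alpha}$ and two at $e^{-i\alpha}$.
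\end{eg}

\section{The closure of $\fH_3$}

\subsection{}
The arithmetic conditions of Theorem~\ref{hermitian} and the boundary conditions of Theorem~\ref{main} are not all stable under perturbation. What survives in the closure is the inequality of Corollary~\ref{invertible}, and only for matrices whose numerical range omits the origin.

\begin{thm}\label{closure}
In $\bbM_n(\bbC)$,
\[
\clos(\fH_3)=\fH_3\cup\{T:\det T\in\bbR\ \text{ and }\ 0\in W(T)\}.
\]
\end{thm}

\begin{pf}
Let $T$ be the limit of a sequence $(T_s)_s$ in $\fH_3$. Then $\det T$ is real. Suppose that $0\notin W(T)$, and choose $\gamma$ with $\im(e^{-i\gamma}T)>0$. The same inequality holds for $T_s$ when $s$ is large, so Corollary~\ref{invertible} applies to all these matrices with $m=0$. The phases converge by Lemma~\ref{phases}(b), so $k$ is eventually constant. The inequality passes to the limit, and $T\in\fH_3$.

Conversely, let $\det T\in\bbR$ and $0\in W(T)$. We may assume that $n\ge2$. In an orthonormal basis whose first vector is neutral,
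\[
T=\begin{bmatrix}0&u^*\\w&C\end{bmatrix}.
\]
If $u$ and $w$ are not both zero, replace $w$ by $(1+\varepsilon)w$; this multiplies the determinant by $1+\varepsilon$. If both are zero, replace $w$ by a small non-zero vector; the determinant stays $0$. In either case we obtain matrices arbitrarily close to $T$, with real determinant, for which $\|u\|\ne\|w\|$. They lie in $\fH_3$ by~\ref{split}(ii) and Theorem~\ref{interior}.
\end{pf}

\begin{cor}
If $n\le2$, then $\fH_3=\fH_4$. If $n\ge3$, then $\fH_3$ is neither closed nor dense in $\fH_4$.
\end{cor}

\begin{pf}
The case $n=1$ is trivial. Let $n=2$ and $\det T\in\bbR$. By Theorem~\ref{interior} we may assume that $T=e^{i\gamma}A\oplus0_d$. If $d\ge1$, use Proposition~\ref{kernel}. If $d=0$ and $A$ is not hermitian, then $j=0$ in Corollary~\ref{invertible}. If $d=0$ and $A$ is hermitian, then $b=\kappa\le2$ in Theorem~\ref{hermitian}, and $\ell=2/b$ works.

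Let $n\ge3$. By Theorem~\ref{hermitian}, neither $e^{i}I_{n-1}\oplus0_1$ nor $e^{i\pi/n}I_n$ lies in $\fH_3$. Both lie in $\fH_4$ by Theorem~\ref{radjavi}. By Theorem~\ref{closure}, the first belongs to $\clos(\fH_3)$ and the second does not.
\end{pf}

\end{document}
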